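\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\he}{d_{\mathrm{H}}}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\hve}{\widehat{\varepsilon}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\proofend}{\hfill$\Box$}
\numberwithin{equation}{section}
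\theoremstyle{change}\theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Pro}[Lem]{Proposition.}
\newtheorem{Cor}[Lem]{Corollary.}
\newtheorem{Def}[Lem]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large Efficient estimation and the limits of inference\\[1mm]
for supercritical multi-type continuous state and\\[1mm]
continuous time branching processes with immigration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study what can be estimated from discrete time observations of a supercritical multi-type continuous state and continuous time branching process with immigration. A weighted conditional least squares estimator recovers the whole mean matrix, provided that no eigenvalue exceeding the square root of the Perron root in modulus has two independent eigenvectors. We find its stable limit law for every such matrix and prove an efficiency theorem. Without the proviso, and with three or more types, the mean matrix has no consistent estimator at all. We also give a necessary and sufficient condition for two processes to be distinguishable from one trajectory. The results hold for Galton--Watson processes with immigration too.
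\end{abstract}

\section{Introduction}

How much can be learned from one trajectory of a growing population is a classical question in the statistics of branching processes, see Guttorp \cite{Gut}. We address it for supercritical and irreducible $d$-type continuous state and continuous time branching processes with immigration (CBI processes) having finite second moments. Only the population vectors $X_0,X_1,\ldots,X_n$ are observed.

For $d=1$, Barczy \cite{Bar} proved stable convergence of the conditional least squares (CLS) estimators of the drift parameters. With nondegenerate branching and one-step branching mean $\vr>1$, the estimator of $\vr$ is asymptotically mixed normal at rate $\vr^{n/2}$, whereas that of the immigration mean is inconsistent. Huang et al.\ \cite{HMZ} had obtained a smaller asymptotic variance for $\vr$ with a weighted CLS estimator. Likelihood expansions are known for the Cox--Ingersoll--Ross process observed at high frequency, see Ben Alaya et al.\ \cite{BKT}. For single-type Galton--Watson processes, Lockhart \cite{Loc} showed under mild conditions that only the offspring mean and variance can be estimated consistently. Wei and Winnicki \cite{WW} extended this to processes with immigration, and Braunsteins et al.\ \cite{BHK} to controlled processes.

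The multi-type problem has a different character. The vector $X_k$ aligns with the right Perron vector $u$ of the mean matrix $M$, so the regressors are asymptotically collinear. Everything about $M$ except $Mu$ must be read off from the fluctuations around this direction. Their size depends on the position of the eigenvalues of $M$ relative to $\sqrt\vr$, where $\vr$ is now the Perron root, see Kesten and Stigum \cite{KS} and, for CBI processes, Barczy et al.\ \cite{BPP1,BPP2}. Asmussen and Keiding \cite{AK} and Maaouia and Touati \cite{MT} estimate the mean matrix of a Galton--Watson process when the offspring counts are recorded separately for each parent type. Least squares estimation of $M$ is discussed briefly in \cite[Section 5]{MT}, and we claim no novelty for the estimator itself. Critical doubly symmetric two-type CBI processes are treated by Barczy et al.\ \cite{BKP}.

We now describe our results. Let $\Sigma$ be the covariance matrix produced in one time unit by an initial population $u$. Call $M$ \emph{regular} if each eigenvalue of modulus greater than $\sqrt\vr$ has geometric multiplicity one.
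\begin{enumerate}
\item[(1)] The weighted CLS estimator of $(M,\Sigma)$ is consistent if and only if $M$ is regular. In this case we find the stable limit law of the estimator of $M$, for arbitrary eigenvalues and Jordan blocks and under second moments only (Theorem \ref{T_limit}). The non-weighted estimator can be inconsistent already for $d=2$ (Proposition \ref{P_CLS}).
\item[(2)] Under third moments, the log-likelihood ratios have a quadratic expansion whose maximizer is the weighted CLS estimator. If no eigenvalue has modulus $\sqrt\vr$, the model is locally asymptotically mixed normal and this estimator is efficient (Theorem \ref{T_LAQ}).
\item[(3)] Either the laws of two processes are singular, or their total variation distance tends to zero as the initial population grows along $u$. The second case occurs exactly when the mean matrices agree and the truncated covariances satisfy an explicit integral test (Theorem \ref{T_dich}). This is a sharp multi-type form of Lockhart's theorem.
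\item[(4)] The mean matrix can be estimated consistently over the whole parameter set if and only if $d\le2$. For $d\geq3$ every estimator fails, already for diffusions in which all the other parameters are known (Theorem \ref{T_imp}).
\end{enumerate}
Results (2) and (3) require a local smoothness condition on the transition law. To our knowledge, (1) in this generality and (2)--(4) are new also for Galton--Watson processes, which are covered by Theorem \ref{T_GW}. The integral test in (3) appears to be new even for $d=1$.

The proofs compare $\vr^{-k/2}X_k$ with a Gaussian vector autoregression having coefficient matrix $\vr^{-1/2}M$. For (1) a coupling in $L_2$ suffices. The treatment of the unit roots then follows Chan and Wei \cite{CW}. The failure of least squares at repeated explosive roots of an autoregression goes back to Anderson \cite{And}, see also \cite{DST,PM}. For (2)--(4) we prove a normal approximation of the transition kernel in total variation whose errors are summable along the trajectory. It combines Lindeberg's method, the coupling of Mineka \cite{Min} and the use of truncated variances as in Friedman et al.\ \cite{FKK}. Result (4) then comes from comparing the most symmetric model with a mixture of models in which some eigenvalues are reflected in the circle of radius $\sqrt\vr$.

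Section \ref{S_pre} contains preliminaries, Section \ref{S_res} the results, and Section \ref{S_comp} a comparison with \cite{Bar} and \cite{HMZ}. The proofs are in Sections \ref{S_growth}--\ref{S_GW}. Two appendices collect the general tools.

We write $e_1,\ldots,e_d$ for the natural basis of $\RR^d$, $\one=e_1+\cdots+e_d$, $\|\cdot\|$ for the Euclidean or operator norm, and a superscript $*$ for the conjugate transpose. Integer parts of vectors are taken coordinatewise. The normal law is denoted by $\cN(m,V)$. For probability measures, $\tv(P,P')=\sup_F|P(F)-P'(F)|$ and $\he^2(P,P')=1-\int\sqrt{\dd P\,\dd P'}$, so that $\he^2\le\tv\le\sqrt2\,\he$. The constants $K<\infty$ and $\kappa\in(0,1)$ may change from line to line. Consistency means convergence in probability.

\section{Preliminaries on multi-type CBI processes}\label{S_pre}

Let $\theta=(c,\beta,B,\nu,\mu)$, where $c,\beta\in\RR_+^d$, $B\in\RR^{d\times d}$, and $\nu,\mu_1,\ldots,\mu_d$ are measures on $\RR_+^d\setminus\{0\}$ with
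\[
\int(\|z\|+\|z\|^2)\,\nu(\dd z)<\infty,\qquad \int\|z\|^2\mu_i(\dd z)<\infty,\qquad \int z_j\,\mu_i(\dd z)\le B_{ji}\quad(j\ne i).
\]
The CBI process with parameter $\theta$ is the Markov process on $\RR_+^d$ whose generator maps $f$ to
\begin{align*}
&\sum_ic_ix_i\partial_i^2f(x)+(\beta+Bx)^\top\nabla f(x)+\int\big(f(x+z)-f(x)\big)\nu(\dd z)\\
&\qquad+\sum_ix_i\int\big(f(x+z)-f(x)-z^\top\nabla f(x)\big)\mu_i(\dd z),
\end{align*}
see \cite{DFS,BLP1}. Let $\PP_{\theta,x}$ be the law of $(X_k)_{k\in\ZZ_+}$ with $X_0=x$, let $p_\theta(x,\cdot)$ be the law of $X_1$, and put $\cF_k=\sigma(X_0,\ldots,X_k)$, $\cF_\infty=\sigma(X_0,X_1,\ldots)$. Let $Q_x$ be the law of $X_1$ when $\beta$ and $\nu$ are replaced by zero. The branching property gives
\begin{equation}\label{branch}
p_\theta(x,\cdot)=p_\theta(x-\lfloor x\rfloor,\cdot)*Q_{e_1}^{*\lfloor x_1\rfloor}*\cdots*Q_{e_d}^{*\lfloor x_d\rfloor}.
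\end{equation}
For $r\in(0,\infty]$ define
\[
C_r(x)=\sum_ix_i\Big(2c_ie_ie_i^\top+\int_{\|z\|\le r}zz^\top\mu_i(\dd z)\Big),\qquad
V_r(x)=\int_0^1\ee^{(1-t)B}C_r(\ee^{tB}x)\,\ee^{(1-t)B^\top}\dd t .
\]
By \cite{BLP2}, $p_\theta(x,\cdot)$ has mean $Mx+a$ and covariance matrix $V_\infty(x)+V^{\rm im}$. Here $M=\ee^B$, and $a\in\RR_+^d$ and $V^{\rm im}$ do not depend on $x$. If $B$ is irreducible, then $M$ has positive entries. We denote its Perron root by $\vr$, and its right and left Perron vectors by $u$ and $v$, with $\one^\top u=v^\top u=1$. Put
\[
\Sigma(r)=V_r(u),\qquad\Sigma=\Sigma(\infty),\qquad S(x)=1+|\one^\top x|,\qquad S_k=S(X_k).
\]

\begin{Def}
The set $\Theta$ consists of those $\theta$ for which $B$ is irreducible, $\vr>1$, $(\beta,\nu)\ne0$ and $\Sigma$ is positive definite. A parameter is called smooth if $Q_\one$ is not singular with respect to Lebesgue measure.
\end{Def}

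If all $c_i>0$, then $\Sigma$ is positive definite. If also the $\mu_i$ are finite, then $\theta$ is smooth, because with positive probability the process has no jumps and stays in a ball on which it is an elliptic diffusion.

We need a quantitative form of the growth theorem of \cite{BPP1}. It is proved in Section \ref{S_growth}.

\begin{Lem}\label{L_growth}
Let $\theta\in\Theta$. For every $x$, the limit $W=\lim_k\vr^{-k}S_k$ exists and is positive $\PP_{\theta,x}$-almost surely. Put $\mathcal E_k=|S_k/(W\vr^k)-1|+\|X_k/S_k-u\|$. Then
\begin{enumerate}
\item[\rm(a)] $\mathcal E_k=O(\kappa^k)$ $\PP_{\theta,x}$-almost surely, for some $\kappa<1$;
\item[\rm(b)] $|W/\lambda-1|+\sum_{k\ge0}\mathcal E_k\to0$ in $\PP_{\theta,\lambda u}$-probability as $\lambda\to\infty$.
\end{enumerate}
\end{Lem}

\section{Weighted CLS estimators and the limits of inference}\label{S_res}

Let $\hM_n$ minimize $\sum_{k=1}^n\|X_k-M'X_{k-1}\|^2/S_{k-1}$ over all real matrices $M'$ (take the minimizer of least Frobenius norm), and put
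\[
\hS_n=\frac1n\sum_{k=1}^n\frac{(X_k-\hM_nX_{k-1})(X_k-\hM_nX_{k-1})^\top}{S_{k-1}} .
\]
No knowledge of $\theta$ is used. We fit no intercept, since the immigration cannot be estimated (Corollary \ref{C_est}).

\begin{Def}
An eigenvalue of $M$ is small, critical or large if its modulus is less than, equal to or greater than $\sqrt\vr$. The matrix $M$ is regular if every large eigenvalue has geometric multiplicity one.
\end{Def}

Matrices with distinct eigenvalues are regular. As $\vr$ is simple, $M$ is always regular for $d\le2$.

Put $A=\vr^{-1/2}M$. Let $\RR^d=E_-\oplus E_0\oplus E_+$ be the spectral decomposition corresponding to the small, critical and large eigenvalues, with projections $\pi_-,\pi_0,\pi_+$. The letter $\omega$ runs over the eigenvalues of $A$ of modulus one, and $\pi_\omega$ is the complex spectral projection of $\omega$. On $E_0$ write $A=R\ee^N$, where $R=\sum_\omega\omega\pi_\omega$ and $N$ is nilpotent and commutes with $R$. Choose a basis of Jordan chains $f,Nf,N^2f,\ldots$ in the range of each $\pi_\omega$, compatibly with complex conjugation. Define the real operator $H$ on $E_0$ by $HN^jf=jN^jf$, and let $\Pi=\lim_nn^{-H}$. The scaling matrices are
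\[
D_n=\sqrt n\,\pi_-+n^{I+H}\pi_0+A^n\pi_+ .
\]
With $Y_k=X_k/\sqrt{S_k}$ and $\hve_k=(X_k-MX_{k-1})/\sqrt{S_{k-1}}$, put
\[
y_{n,k}=D_n^{-1}Y_{k-1},\qquad J_n=\sum_{k=1}^ny_{n,k}y_{n,k}^\top,\qquad\Delta_n=\sum_{k=1}^n\hve_ky_{n,k}^\top .
\]
Whenever $J_n$ is invertible, the normal equations give
\begin{equation}\label{normal}
(\hM_n-M)D_n=\Delta_nJ_n^{-1},\qquad n\hS_n=\sum_{k=1}^n\hve_k\hve_k^\top-\Delta_nJ_n^{-1}\Delta_n^\top .
\end{equation}

To describe the limits, let $\Xi$ be a $d\times d$ matrix of independent standard normal variables. Let $\cW_\omega$ be jointly Gaussian, centred $\mathbb C^d$-valued Wiener processes with $\cW_{\bar\omega}=\overline{\cW_\omega}$ and $\EE\,\cW_\omega(t)\cW_{\omega'}(t')^*=\min(t,t')\Sigma\,1_{\{\omega=\omega'\}}$. We take $\Xi$, $(\cW_\omega)_\omega$ and $\cF_\infty$ independent. The limit $\zeta=\lim_kA^{-k}\pi_+Y_k$ will be shown to exist almost surely. Put
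\begin{gather*}
\Gamma_-=\vr^{-1}\sum_{j\ge0}A^j\pi_-\Sigma(A^j\pi_-)^\top,\qquad
\Gamma_+=\sum_{j\ge1}A^{-j}\zeta(A^{-j}\zeta)^\top,\\
G_\omega(t)=\vr^{-1/2}\int_0^t\ee^{(t-r)N}\Pi\pi_\omega\,\dd\cW_\omega(r),\\
J=\Gamma_-+\Gamma_++\sum_\omega\int_0^1G_\omega G_\omega^*\,\dd t,\qquad
\Delta=\Sigma^{1/2}\,\Xi\,(\Gamma_-+\Gamma_+)^{1/2}+\sum_\omega\omega\int_0^1(\dd\cW_\omega)\,G_\omega^* .
\end{gather*}

\begin{Thm}\label{T_limit}
Let $\theta\in\Theta$ and $x\in\RR_+^d$. The following hold under $\PP_{\theta,x}$.
\begin{enumerate}
\item[\rm(i)] If $M$ is regular, then $J$ is almost surely invertible, $(\Delta_n,J_n)\to(\Delta,J)$ $\cF_\infty$-stably, and
\[
(\hM_n-M)D_n\to\Delta J^{-1}\qquad\text{$\cF_\infty$-stably as $n\to\infty$.}
\]
Moreover, $(\hM_n,\hS_n)\to(M,\Sigma)$ in probability.
\item[\rm(ii)] If $M$ is not regular, then $\PP_{\theta,x}(\tr\hS_n<\tr\Sigma-\epsilon)\to1$ for some $\epsilon>0$.
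\end{enumerate}
\end{Thm}

\begin{Rem}
Let $M$ be regular. On an eigenvector with eigenvalue $\lambda$, the matrix $M$ is estimated at rate $\sqrt n$ if $\lambda$ is small, at rate $n$ if it is critical and semisimple, and at rate $(|\lambda|/\sqrt\vr)^n$ if it is large. The Perron root $\widehat\vr_n$ and the left Perron vector $\widehat v_n$ of $\hM_n$ satisfy $(\widehat\vr_n-\vr)\widehat v_n^\top u=\widehat v_n^\top(\hM_n-M)u$. Hence $\vr^{n/2}(\widehat\vr_n-\vr)\to v^\top\Delta J^{-1}u$ stably, however small the spectral gap is. If there is no critical eigenvalue, then $\Delta J^{-1}=\Sigma^{1/2}\Xi J^{-1/2}$, and
\[
\tr\Big(\hS_n^{-1}(\hM_n-M)\Big(\sum_{k=1}^nY_{k-1}Y_{k-1}^\top\Big)(\hM_n-M)^\top\Big)
\]
converges in law to $\chi^2_{d^2}$. This gives confidence regions for $M$. If the eigenvalues of $B$ have imaginary parts in $(-\pi,\pi)$, then the principal logarithm of $\hM_n$ estimates $B$ consistently.
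\proofend
\end{Rem}

Next we turn to efficiency. Fix a smooth $\theta\in\Theta$ with $\int\|z\|^3\mu_i(\dd z)<\infty$ for all $i$, and an initial value $x$. Quantities belonging to $\theta_n\in\Theta$ carry the index $n$. We call $(\theta_n)$ a \emph{local sequence with direction} $h\in\RR^{d\times d}$ if
\begin{enumerate}
\item[(L1)] $(M_n-M)D_n\to h$ and $\sqrt n(\Sigma_n-\Sigma)\to0$;
\item[(L2)] $c_n$, $\beta_n$, $B_n$, $\int(\|z\|+\|z\|^2)\nu_n(\dd z)$ and $\int(\|z\|^2+\|z\|^3)\mu_{n,i}(\dd z)$ are bounded in $n$;
\item[(L3)] $\PP_{\theta_n,x}\to\PP_{\theta,x}$ in total variation on each $\cF_m$, and the laws $Q_{n,\one}$ dominate measures whose Lebesgue densities converge in $L_1$ to a nonzero limit.
\end{enumerate}

\begin{Thm}\label{T_LAQ}
Let $\theta$ be as above, with $M$ regular. For a local sequence with direction $h$, let $L_n$ be the density of the absolutely continuous part of $\PP_{\theta_n,x}$ with respect to $\PP_{\theta,x}$ on $\cF_n$. Then, under $\PP_{\theta,x}$,
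\begin{equation}\label{LAQ}
\log L_n=\tr(\Sigma^{-1}h\Delta_n^\top)-\tfrac12\tr(\Sigma^{-1}hJ_nh^\top)+o_\PP(1).
\end{equation}
Suppose further that there is no critical eigenvalue and that a local sequence $(\theta_{n,h})$ is given for every $h$. Let $\cL$ be a bounded, uniformly continuous loss function with symmetric convex sublevel sets. Then all estimators $T_n$ satisfy
\begin{equation}\label{minimax}
\sup_{F\ \mathrm{finite}}\ \liminf_{n\to\infty}\ \max_{h\in F}\ \EE_{\theta_{n,h},x}\,\cL\big((T_n-M_{n,h})D_n\big)\ge\EE\,\cL(\Delta J^{-1}),
\end{equation}
and equality holds for $T_n=\hM_n$.
\end{Thm}

\begin{Rem}\label{R_local}
Here is a class for which local sequences exist in all directions. Let $x\in(0,\infty)^d$ and $\beta_i\ge c_i>0$, let the $\mu_i$ be finite, let $B_{ji}>\int z_j\mu_i(\dd z)$ for $j\neq i$, and let $B$ have real spectrum. Comparison with Cox--Ingersoll--Ross processes between jumps shows that $X$ stays in the open orthant. By localization and Girsanov's theorem, (L3) holds if $B_n\to B$ and $\dd\mu_{n,i}/\dd\mu_i\to1$ uniformly. The exponential map is a local diffeomorphism at $B$, so we can arrange $M_n=M+hD_n^{-1}$. If $E_-=\{0\}$, then $\|D_n^{-1}\|=O(1/n)$, and changing $B$ alone gives a local sequence. In general, suppose that $\mu_1$ has a nonzero density on some ball. The linear map $C_\infty(u)\mapsto\Sigma$ has positive eigenvalues. Hence multiplying $\mu_1$ on this ball by $1+z^\top O_nz$, with suitable symmetric matrices $O_n\to0$, restores $\Sigma_n=\Sigma$.
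\proofend
\end{Rem}

The next theorem decides when two processes can be told apart. Quantities belonging to $\theta'$ carry a prime.

\begin{Thm}\label{T_dich}
Let $\theta,\theta'\in\Theta$ be smooth, and consider the condition
\begin{equation}\label{test}
M=M'\qquad\text{and}\qquad\int_1^\infty\|\Sigma(r)-\Sigma'(r)\|^2\,\frac{\dd r}r<\infty .
\end{equation}
\begin{enumerate}
\item[\rm(i)] If \eqref{test} fails, then $\PP_{\theta,x}$ and $\PP_{\theta',x}$ are singular for every $x$.
\item[\rm(ii)] If \eqref{test} holds, then $\tv(\PP_{\theta,\lambda u},\PP_{\theta',\lambda u})\to0$ as $\lambda\to\infty$. If in addition $p_\theta(y,\cdot)$ and $p_{\theta'}(y,\cdot)$ are equivalent for all $y$, then $\PP_{\theta,x}$ and $\PP_{\theta',x}$ are equivalent for every $x$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{C_est}
Consider the smooth $\theta\in\Theta$ with regular $M$ and $\int\|z\|^2\log(2+\|z\|)\mu_i(\dd z)<\infty$ for all $i$. On this class every continuous function of $(M,\Sigma)$ has an estimator that is consistent for all initial values. Conversely, every function of $\theta$ having such an estimator is a function of $(M,\Sigma)$.
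\end{Cor}

Indeed, the first claim is Theorem \ref{T_limit}. The logarithmic moment gives $\int_1^\infty\|\Sigma-\Sigma(r)\|\,\dd r/r<\infty$, so \eqref{test} reduces to $(M,\Sigma)=(M',\Sigma')$. A statistic cannot converge to different constants under two laws that are not singular.

\begin{Rem}
Equal means and variances are not enough in general. Let $d=1$, $c>0$ and $\mu(\dd z)=z^{-3}(\log z)^{-1-\epsilon}1_{\{z>2\}}\dd z$ with $\epsilon>0$. Let $\theta'$ be a Cox--Ingersoll--Ross process with the same $M$ and $\Sigma$. Then $\Sigma'(r)-\Sigma(r)$ is a constant multiple of $(\log r)^{-\epsilon}$ for $r>2$. So the two laws are singular for every initial value if and only if $\epsilon\le1/2$.
\proofend
\end{Rem}

By Theorem \ref{T_dich}, different mean matrices always give singular laws. Nevertheless, the regularity assumption cannot be removed by a better choice of estimator. Fix $s>0$ and $0<b<s/(2d)$, and let $P=\one\one^\top/d$. For unit vectors $w$ orthogonal to $\one$, put
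\[
B_0=sP+\big(\tfrac s2+b\big)(I-P),\qquad
B_w=sP+\big(\tfrac s2+b\big)ww^\top+\big(\tfrac s2-b\big)(I-P-ww^\top).
\]
The off-diagonal entries of these matrices are at least $s/(2d)-b>0$. Every $\ee^{B_w}$ is regular, while $\ee^{B_0}$ is not regular for $d\ge3$.

\begin{Thm}\label{T_imp}
Let $d\ge3$, $c=\beta=\one$, $\nu=0$, $\mu=0$ and $x\in(0,\infty)^d$. No estimator of $\tr B$ is consistent both at $B_0$ and at all $B_w$. Consequently, $M$ has an estimator that is consistent on all of $\Theta$ if and only if $d\le2$.
\end{Thm}

Finally, consider $d$-type Galton--Watson processes with immigration. We assume finite second moments, nonzero immigration, and a primitive mean matrix $M$ with $\vr>1$. Now let $Q_{e_i}$ be the offspring law of type $i$ and $\mu_i$ its centred version. Let $\nu$ be the immigration law, and put $V_r(x)=\sum_ix_i\int_{\|z\|\le r}zz^\top\mu_i(\dd z)$. Assume that $\Sigma=V_\infty(u)$ is positive definite. Smoothness now means that the differences of the points of the support of $Q_\one=Q_{e_1}*\cdots*Q_{e_d}$ generate $\ZZ^d$.

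\begin{Thm}\label{T_GW}
Theorems \ref{T_limit}, \ref{T_LAQ} and \ref{T_dich} and Corollary \ref{C_est} hold for these processes, with the following changes: $\lambda u$ is replaced by $\lfloor\lambda u\rfloor$, the parameters $c,\beta,B$ are omitted from {\rm(L2)}, and {\rm(L3)} is replaced by convergence in total variation of the offspring and immigration laws. Their mean matrix can be estimated consistently if and only if $d\le2$.
\end{Thm}

\section{Comparison with the results of Barczy and of Huang, Ma and Zhu}\label{S_comp}

For $d=1$ we have $\zeta^2=W$ and $J=W/(\vr-1)$. Thus $\vr^{n/2}(\hM_n-\vr)$ is asymptotically mixed normal with variance $(\vr-1)\Sigma/W$, like the weighted estimator of \cite{HMZ}. By Theorem \ref{T_LAQ} and Remark \ref{R_local}, this variance is optimal in the class described there, even if all parameters other than $B$ are known. The variance of the non-weighted estimator in \cite{Bar} is $(\vr^2-1)^2\Sigma/((\vr^3-1)W)$. It is larger by the factor $(\vr+1)^2/(\vr^2+\vr+1)<4/3$.

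With several types the weights can decide consistency. Let $(\widetilde M_n,\widetilde a_n)$ minimize $\sum_{k=1}^n\|X_k-M'X_{k-1}-a'\|^2$, as in \cite{Bar}.

\begin{Pro}\label{P_CLS}
Let $\theta\in\Theta$. Suppose that $M$ is regular, has no critical eigenvalue and has a small one. Then, for every $f\in E_-\setminus\{0\}$, the vector $(\widetilde M_n-M)f$ converges in law to an almost surely nonzero limit.
\end{Pro}

\section{Proof of Lemma \ref{L_growth}}\label{S_growth}

Choose $q\in(\vr^{-1/2},1)$ such that $O_k=\vr^{-k}M^k-uv^\top$ satisfies $\|O_k\|\le Kq^k$, and note that $O_ku=0$. The vectors $\xi_k=X_k-MX_{k-1}$ satisfy $\EE\|\xi_k\|^2\le K\EE S_{k-1}\le KS(x)\vr^k$. Define $W=v^\top x+\sum_{j\ge1}\vr^{-j}v^\top\xi_j$. Then
\[
\vr^{-k}X_k-Wu=O_kx+\sum_{j\le k}\vr^{-j}O_{k-j}\xi_j-\sum_{j>k}\vr^{-j}uv^\top\xi_j ,
\]
and hence
\[
\EE|W-v^\top x|\le K\sqrt{S(x)},\qquad
\EE\|\vr^{-k}X_k-Wu\|\le Kq^k\big(\sqrt{S(x)}+\|x-(v^\top x)u\|\big).
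\]
This gives $\vr^{-k}S_k\to W$ and (b). It also gives (a), once $W>0$ is known.

For $x=0$ we have $\EE W=v^\top a/(\vr-1)>0$. By the branching property, $\PP_{\theta,y}(W=0)\le\PP_{\theta,0}(W=0)<1$ for all $y$. L\'evy's zero-one law gives $1_{\{W=0\}}=\lim_k\PP_{\theta,X_k}(W=0)<1$ almost surely. Thus $W>0$ almost surely.
\proofend

\section{Proof of Theorem \ref{T_limit}}\label{S_limit}

{\sl Step 1 (coupling):}
Put $\ve_k=\hve_k-a/\sqrt{S_{k-1}}$. Given $X_{k-1}=y$, this vector is centred with covariance matrix $(V_\infty(y)+V^{\rm im})/S(y)$, which is bounded in $y$. Let $S(y)\to\infty$ and $y/S(y)\to u$. By \eqref{branch} and the central limit theorem, the conditional law tends to $\cN(0,\Sigma)$. The second moments converge too, so the convergence holds in the quadratic Wasserstein distance.

Choose optimal couplings measurably in $y$ \cite[Corollary 5.22]{Vil} and apply them successively on an enlarged probability space. We obtain vectors $\gamma_k$ and a filtration $\cG_k=\sigma(X_j,\gamma_j:j\le k)$ with the following properties. The chain $X$ is Markov with respect to $(\cG_k)$. The vector $\gamma_k$ has law $\cN(0,\Sigma)$ and is independent of $\cG_{k-1}$. By Lemma \ref{L_growth},
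\begin{equation}\label{wk}
w_k:=\EE(\|\ve_k-\gamma_k\|^2\mid\cG_{k-1})\le K,\qquad w_k\to0\quad\text{almost surely.}
\end{equation}
In particular, $n^{-1}\sum_{k\le n}\hve_k\hve_k^\top\to\Sigma$ in probability.

{\sl Step 2 (a linear recursion):}
Put $Z_k=X_k/\sqrt{W\vr^k}$. Almost surely $\|\ve_k\|=O(k)$, by the Borel--Cantelli lemma. So Lemma \ref{L_growth}(a) gives, almost surely,
\[
Z_k=AZ_{k-1}+\vr^{-1/2}\ve_k+r_k,\qquad r_k=O(\kappa^k),\qquad Y_k=(1+O(\kappa^k))Z_k .
\]
Let $\pi=\pi_-+\pi_0$, and for a sequence $\eta=(\eta_j)$ put $U_k(\eta)=\vr^{-1/2}\sum_{j=1}^kA^{k-j}\pi\eta_j$. We solve the recursion on each spectral subspace. With $\chi=Z_0+\sum_{j\geq1}A^{-j}\pi_0r_j$, we get
\begin{gather}
\pi Y_k=U_k(\ve)+A^k\pi_0\chi+O(\kappa^k),\label{lin1}\\
A^{-k}\pi_+Y_k\to\zeta=\pi_+Z_0+\sum_{j\ge1}A^{-j}\pi_+(\vr^{-1/2}\ve_j+r_j).\label{lin2}
\end{gather}
Let $\ell$ be a complex unit row vector with $\ell A=\alpha\ell$, $|\alpha|>1$. On the event $\{\ell\zeta=0\}$, \eqref{lin2} yields
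\begin{equation}\label{lin3}
\ell Y_k=-\vr^{-1/2}\sum_{j\ge1}\alpha^{-j}\ell\ve_{k+j}+O(\kappa^k),
\end{equation}
with a remainder uniform in $\ell$.

{\sl Step 3 (invertibility of $J$):}
Let $M$ be regular, and fix $\ell$ and $\alpha$ as in Step 2. By \eqref{wk} and \eqref{lin3}, on $\{\ell\zeta=0\}$ the variable $\ell Y_k+\vr^{-1/2}\sum_{j\ge1}\alpha^{-j}\ell\gamma_{k+j}$ tends to zero in probability. The series is independent of $Y_k$ and has a fixed nonzero Gaussian law. So the variable has modulus less than $\epsilon$ with probability at most $K\epsilon$. Hence $\PP(\ell\zeta=0)=0$.

By regularity there are only finitely many such $\ell$, up to scalar multiples. If the vectors $A^{-j}\zeta$, $j\geq1$, spanned a proper subspace of $E_+$, this invariant subspace would be annihilated by one of them. Thus the range of $\Gamma_+$ is $E_+$ almost surely. The range of $\Gamma_-$ is $E_-$, since $\Sigma$ is positive definite.

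Finally, $G_\omega(t)=\vr^{-1/2}\Pi\pi_\omega\cW_\omega(t)+N\int_0^tG_\omega(r)\,\dd r$. We work on the almost sure event that the matrix quadratic variation of $\cW_\omega$ is $t\Sigma$. Let $\ell$ be any row vector with $\ell G_\omega\equiv0$ on $[0,1]$. Taking quadratic variations gives $\ell\Pi\pi_\omega=0$, and then differentiation gives $\ell NG_\omega\equiv0$. By induction, $\ell N^j\Pi\pi_\omega=0$ for all $j$, that is, $\ell\pi_\omega=0$. Altogether, $\ell J\ell^*=0$ implies $\ell=0$.

{\sl Step 4 (reduction to Gaussian noise):}
The definition of $H$ gives $n^{-H}A^j\pi_0=R^j\ee^{jN/n}n^{-H}\pi_0$. Therefore
\begin{equation}\label{Dn}
\sum_{j=0}^n\|D_n^{-1}A^j\pi\|^2\le\frac Kn .
\end{equation}
For square integrable martingale differences $\eta$, it follows that
\begin{equation}\label{L2}
\sum_{k=1}^n\EE\|D_n^{-1}U_{k-1}(\eta)\|^2\le\frac Kn\sum_{j=1}^n\EE\|\eta_j\|^2 .
\end{equation}
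The Gaussian vectors $U_k=U_k(\gamma)$ satisfy $\EE\|D_n^{-1}U_k\|^4\le Kn^{-2}$ for $k\le n$. We apply \eqref{L2} to $\eta=\ve-\gamma$ and use the orthogonality of martingale differences and the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{L2score}
\EE\Big\|\sum_{k=1}^n\Big[\ve_k\big(D_n^{-1}U_{k-1}(\ve)\big)^\top-\gamma_k(D_n^{-1}U_{k-1})^\top\Big]\Big\|^2\le\frac Kn\sum_{k=1}^n(\EE w_k^2)^{1/2}\to0 .
\end{equation}

The last two terms in \eqref{lin1} are negligible. By \eqref{Dn}, their contributions to the vectors $y_{n,k}$ have sum of squares $O(1/n)$. The sum $\sum_k\ve_k(D_n^{-1}A^{k-1}\pi_0\chi)^\top$ is linear in $\chi$, and its coefficients are martingales with second moments $O(1/n)$. Also $\|D_n^{-1}\|\sum_k\kappa^k\|\ve_k\|\to0$.

By \eqref{lin2}, $\pi_+y_{n,k}=A^{-(n+1-k)}(\zeta+o(1))$ as $k\to\infty$, and $\|A^{-j}\pi_+\|$ decays geometrically. Lastly, $\hve_k-\ve_k=O(\vr^{-k/2})$, while $\max_k\|y_{n,k}\|$ is bounded in probability and $y_{n,k}\to0$ for fixed $k$. With $\widetilde y_{n,k}=D_n^{-1}U_{k-1}+A^{-(n+1-k)}\zeta$, we conclude that
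\begin{equation}\label{red}
J_n=\sum_{k=1}^n\widetilde y_{n,k}\widetilde y_{n,k}^\top+o_\PP(1),\qquad
\Delta_n=\sum_{k=1}^n\gamma_k\widetilde y_{n,k}^\top+o_\PP(1).
\end{equation}

{\sl Step 5 (the Gaussian limit):}
Put $U_k^-=\pi_-U_k$, $\cW_{\omega,n}(t)=n^{-1/2}\sum_{j\le nt}\bar\omega^j\gamma_j$ and $\cM_n(t)=n^{-1/2}\sum_{k\le nt}\gamma_k(U_{k-1}^-)^\top$. As $U^-$ is a stable Gaussian autoregression,
\[
\frac1n\sum_{k\le n}U_k^-(U_k^-)^\top\to\Gamma_-,\qquad\frac1n\sum_{k\le n}\bar\omega^kU_k^-\to0\qquad\text{in probability.}
\]
These relations, together with $n^{-1}\sum_{k\le n}(\omega\bar\omega')^k\to1_{\{\omega=\omega'\}}$, identify the limits of all predictable covariations of the martingales $\cW_{\omega,n}$ and $\cM_n$. Fourth moments give the Lindeberg condition. By the martingale functional central limit theorem, $((\cW_{\omega,n})_\omega,\cM_n)$ converges in law to $((\cW_\omega)_\omega,\cM)$. Here $\cM$ is a Wiener process independent of the $\cW_\omega$, and $\cM(1)$ is distributed as $\Sigma^{1/2}\Xi\Gamma_-^{1/2}$. Further,
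\[
D_n^{-1}\pi_0U_k=n^{-1/2}\sum_\omega\omega^kG_{\omega,n}(k/n),\qquad
G_{\omega,n}(t)=\vr^{-1/2}\int_0^t\ee^{(t-r)N}n^{-H}\pi_\omega\,\dd\cW_{\omega,n}(r).
\]
Integration by parts shows that $G_{\omega,n}\to G_\omega$, jointly with the above. The martingales $\cW_{\omega,n}$ have bounded expected quadratic variations. So the stochastic integrals converge jointly too \cite[Theorem 2.2]{KP}:
\[
\sum_{k=1}^n\gamma_k(D_n^{-1}U_{k-1})^\top\to\cM(1)+\sum_\omega\omega\int_0^1(\dd\cW_\omega)\,G_\omega^* .
\]

Suppose that $\sup_k\EE\|b_k\|<\infty$, that $n^{-1}\sum_{k\le n}b_k\to0$ in probability, and that processes $f_n$ converge in law to a continuous process. Approximating $f_n$ by step functions gives $n^{-1}\sum_{k\le n}b_kf_n(k/n)\to0$ in probability. We use this with $b_k=\bar\omega^kU_k^-$, and with $b_k=(\omega\bar\omega')^k$ for $\omega\ne\omega'$. It removes the cross terms, so that, jointly with the preceding limits,
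\[
\sum_{k=1}^nD_n^{-1}U_{k-1}(D_n^{-1}U_{k-1})^\top\to\Gamma_-+\sum_\omega\int_0^1G_\omega G_\omega^*\,\dd t .
\]
Since $\max_{k\le n}\|D_n^{-1}U_k\|\to0$ in probability, the terms containing $\zeta$ contribute $\Gamma_++o_\PP(1)$ to $J_n$ in \eqref{red}. Their contribution to $\Delta_n$ is the value at $\zeta$ of the random linear map $\Phi_n:z\mapsto\sum_{j\le n}\gamma_{n+1-j}(A^{-j}\pi_+z)^\top$.

Up to $o_\PP(1)$, we may restrict this last sum to $j\le\sqrt n$. By the estimates leading to \eqref{L2score}, we may also replace $\gamma_j$ by zero for $j\le\sqrt n$ and for $j>n-\sqrt n$ in the two sums built from $U$. After these changes, the pair of sums, the map $\Phi_n$ and $\cG_{\lfloor\sqrt n\rfloor}$ are independent. Hence the pair and $\Phi_n$ converge jointly and stably to independent limits that are independent of $\cF_\infty$. We may therefore insert $\zeta$, see Appendix \ref{A_stable}. Given $\zeta$, the limit of $\Phi_n(\zeta)$ has the law of $\Sigma^{1/2}\Xi\Gamma_+^{1/2}$. Thus $(\Delta_n,J_n)\to(\Delta,J)$ stably. Part (i) follows from Steps 1 and 3, \eqref{normal} and $D_n^{-1}\to0$.

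{\sl Step 6 (the irregular case):}
Suppose that an eigenvalue $\alpha$ of $A$ with $|\alpha|>1$ has a left eigenspace of dimension at least two. Choose measurably a unit vector $\ell$ in it with $\ell\zeta=0$, and put $z_k=\ell Y_k$. We use \eqref{wk} and \eqref{lin3}, and apply the ergodic theorem to the vectors $(\gamma_k,\sum_{j\geq1}\alpha^{-j}\gamma_{k-1+j})$, which do not involve $\ell$. This gives, in probability,
\[
\frac1n\sum_{k=1}^n|z_{k-1}|^2\to\frac{\ell\Sigma\ell^*}{\vr(|\alpha|^2-1)},\qquad
\frac1n\sum_{k=1}^n\hve_k\bar z_{k-1}\to-\frac{\Sigma\ell^*}{\sqrt\vr\,\bar\alpha}.
\]
Now $n\tr\hS_n$ is the minimum of $\sum_k\|\hve_k-FY_{k-1}\|^2$ over real matrices $F$, or equivalently over complex ones. Restricting to $F=f\ell$ with $f\in\mathbb C^d$, we get
\[
\tr\hS_n\le\tr\Sigma-(1-|\alpha|^{-2})\frac{\|\Sigma\ell^*\|^2}{\ell\Sigma\ell^*}+o_\PP(1).
\]
The fraction is at least the smallest eigenvalue of $\Sigma$. This proves (ii).
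\proofend

\section{Proof of Proposition \ref{P_CLS}}

Put $\widetilde D_n=\pi_-+A^n\pi_+$, and for $1\le j\le n$ let
\[
x_{n,j}=\frac{\widetilde D_n^{-1}X_{n-j}}{\sqrt{W\vr^n}},\qquad\xi_{n,j}=\frac{X_{n+1-j}-MX_{n-j}-a}{\sqrt{W\vr^n}} .
\]
Then $(\widetilde M_n-M)\widetilde D_n$ is the coefficient matrix of the regression, with intercept, of $\xi_{n,j}$ on $x_{n,j}$. Let $(\gamma'_j)_{j\in\ZZ}$ be independent $\cN(0,\Sigma)$ vectors, independent of $\zeta$, and put $y_j=\vr^{-1/2}\sum_{i\ge0}A^i\pi_-\gamma'_{-j-i}+A^{-j}\zeta$. By Steps 1 and 2 of Section \ref{S_limit}, $(x_{n,j},\xi_{n,j})_j$ converges in law, in the space of summable sequences, to $(\vr^{-j/2}y_j,\vr^{-j/2}\gamma'_{1-j})_j$. So the centring terms due to the intercept are $O_\PP(1/n)$.

The matrix $G=\sum_{j\ge2}\vr^{-j}y_jy_j^\top$ is almost surely invertible. Indeed, if $\ell y_j=0$ for all $j\ge2$, then $\ell\pi_-y_j\to0$, so $\ell\pi_-=0$ by the ergodic theorem. Then $\ell\pi_+=0$ by Step 3 of Section \ref{S_limit}. Since $\widetilde D_nf=f$, we obtain
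\[
(\widetilde M_n-M)f\to\Big(\sum_{j\ge1}\vr^{-j}\gamma'_{1-j}y_j^\top\Big)(G+\vr^{-1}y_1y_1^\top)^{-1}f\qquad\text{in law.}
\]
The vector $\gamma'_0$ is independent of all the other variables here, and its coefficient is a positive multiple of $y_1^\top G^{-1}f$. This number is almost surely nonzero. Indeed, $\gamma'_{-1}$ is independent of $G$ and of the other terms of $y_1$, and $\pi_-^\top G^{-1}f\ne0$ because $f^\top G^{-1}f>0$. So the limit has a density.
\proofend

\section{Normal approximation of the transition kernel}\label{S_normal}

Throughout this section $\theta\in\Theta$ is smooth and $Q=Q_\one$. The point mass at $y$ is denoted by $\delta_y$.

\begin{Lem}\label{L_shift}
For all $m\ge1$ and $y\in\RR^d$ we have $\tv(Q^{*m},Q^{*m}*\delta_y)\le K(1+\|y\|)m^{-1/2}$.
\end{Lem}

\noindent{\bf Proof.}
Translation is continuous in $L_1$. So there is $\epsilon>0$ such that $\Lambda=Q\wedge(Q*\delta_{-y})$ has mass at least $\epsilon$ whenever $\|y\|\le\epsilon$. We have $Q\ge\Lambda*\frac12(\delta_0+\delta_y)$. Hence $Q^{*m}$ is a mixture of laws having the factor $(\frac12(\delta_0+\delta_y))^{*j}$, where $j$ is binomial with parameters $m$ and $\epsilon$. Shifting this factor by $y$ changes it by at most $(j+1)^{-1/2}$ in total variation, and $\EE(j+1)^{-1/2}\le(m\epsilon)^{-1/2}$. The triangle inequality handles general $y$.
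\proofend

\medskip
Put
\[
\psi(r)=\frac1r+\sum_i\int\|z\|^2\min\Big(\frac{\|z\|}r,\frac r{\|z\|}\Big)\mu_i(\dd z),\qquad
\Psi(x)=\psi\big(\sqrt{S(x)}\big)+\Big\|\frac x{S(x)}-u\Big\|.
\]

\begin{Pro}\label{P_normal}
For all $x\in\RR_+^d$, with $r=\sqrt{S(x)}$,
\[
\tv\big(p_\theta(x,\cdot),\,\cN(Mx,r^2\Sigma(r))\big)\le K\Psi(x).
\]
The constant can be chosen uniformly along a local sequence, for large $n$.
\end{Pro}

\noindent{\bf Proof.}
We may assume that $\Psi(x)$ is small. Then $r$ is large, all coordinates of $x$ are of order $r^2$, and $\Sigma(r)\ge\Sigma/2$.

Let $\phi$ satisfy $\|\nabla^j\phi\|_\infty\le Kr^{-j}$ for $j=1,2,3$. We claim that if $\xi+Me_i$ has law $Q_{e_i}$, then
\begin{equation}\label{Ito}
\EE\phi(\xi)=\phi(0)+\tfrac12\tr\big(\nabla^2\phi(0)V_r(e_i)\big)+O(r^{-2}\psi(r)).
\end{equation}
By Taylor's formula, for all $y$ and $z$,
\begin{equation}\label{Taylor}
\Big|\phi(y+z)-\phi(y)-z^\top\nabla\phi(y)-\tfrac12z^\top\nabla^2\phi(y)z\,1_{\{\|z\|\le r\}}\Big|\le\frac{K\|z\|^2}{r^2}\min\Big(\frac{\|z\|}r,\frac r{\|z\|}\Big).
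\end{equation}
Let $X$ be the process without immigration started at $e_i$. Then $\cM_t=\ee^{(1-t)B}X_t-Me_i$ is a square integrable martingale with $\cM_0=0$, and $\cM_1$ has the law of $\xi$. We apply It\^o's formula, and use \eqref{Taylor} for the function $z\mapsto\phi(\cM_t+\ee^{(1-t)B}z)$ at the point $0$. This gives
\[
\EE\phi(\cM_1)-\phi(0)=\frac12\int_0^1\EE\tr\Big(\nabla^2\phi(\cM_t)\,\ee^{(1-t)B}C_r(X_t)\,\ee^{(1-t)B^\top}\Big)\dd t+O(r^{-2}\psi(r)).
\]
Replacing $\nabla^2\phi(\cM_t)$ by $\nabla^2\phi(0)$ costs at most $Kr^{-3}\sup_{t\le1}\EE(\|\cM_t\|\|X_t\|)=O(r^{-3})$. As $\EE X_t=\ee^{tB}e_i$, this proves \eqref{Ito}. By Taylor's formula, \eqref{Ito} also holds when $\xi$ has law $\cN(0,V_r(e_i))$.

Let $T$ be a sum of independent vectors, $\lfloor x_i\rfloor$ of which have the centred law of $Q_{e_i}$, $i=1,\ldots,d$. By \eqref{branch}, $X_1-Mx$ is distributed as $T$ plus an independent vector with bounded first moment. By Lemma \ref{L_shift}, its law is within $K/r$ of that of $T+\eta$, where $\eta$ is an independent $\cN(0,3I)$ vector.

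Let $\varphi$ be the standard normal density on $\RR^d$. Since $\int\partial_i\varphi=0$, Lemma \ref{L_shift} gives $\|Q^{*m}*\partial_i\varphi\|_{L_1}\le Km^{-1/2}$. Putting the derivatives on different factors, we get
\begin{equation}\label{smooth}
\big\|\nabla^j\big((Q^{*m}*\varphi)^{*3}\big)\big\|_{L_1}\le Km^{-j/2},\qquad j=1,2,3 .
\end{equation}

Fix a measurable $f$ with $|f|\le1$. In $\EE f(T+\eta)$, replace the summands of $T$ one at a time by $\cN(0,V_r(e_i))$ vectors. First replace half of the summands of each type, and then the rest. Each replacement compares two expectations of $\phi(z)=\EE f(z+T')$, where $T'$ is the sum of all the other terms. In the first phase the law of $T'$ has, up to a shift, the factor $(Q^{*m}*\varphi)^{*3}$ with $m$ of order $r^2$. In the second phase it has a normal factor with covariance matrix at least $r^2\Sigma/K$. In both phases $\|\nabla^j\phi\|_\infty\le Kr^{-j}$, by \eqref{smooth} or by direct calculation. So each of the at most $r^2$ replacements costs $O(r^{-2}\psi(r))$, by \eqref{Ito}.

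The resulting law is centred normal with covariance matrix $V_r(\lfloor x\rfloor)+3I=r^2(\Sigma(r)+O(\Psi(x)))$. It is within $K\Psi(x)$ of $\cN(0,r^2\Sigma(r))$. This proves the bound. The constants involve only the quantities in (L2), the number $\epsilon$ in the proof of Lemma \ref{L_shift}, and lower bounds for $u$ and for $\Sigma(r)$ at large $r$. All of these are controlled by (L1)--(L3).
\proofend

\medskip
The definition of $\psi$ gives, for $t>0$,
\begin{equation}\label{psi}
\psi(tr)\le\max(t,1/t)\,\psi(r),\qquad\|\Sigma(tr)-\Sigma(r)\|\le K\max(t,1/t)\,\psi(r).
\end{equation}
For $r_k=\sqrt{\lambda\vr^k}$, summing two geometric series gives $\sum_{k\geq0}\min(t/r_k,r_k/t)\le K\min(1,t/\sqrt\lambda)$. So $\sum_k\psi(r_k)$ is finite, and by dominated convergence it tends to zero as $\lambda\to\infty$. With Lemma \ref{L_growth} we obtain
\begin{equation}\label{sum}
\sum_{k\ge0}\Psi(X_k)<\infty\quad\text{$\PP_{\theta,x}$-a.s.},\qquad
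\sum_{k\ge0}\Psi(X_k)\to0\quad\text{in $\PP_{\theta,\lambda u}$-probability as $\lambda\to\infty$.}
\end{equation}

\section{Proof of Theorem \ref{T_LAQ}}

Consider the kernels $g_n(y,\cdot)=\cN(M_ny,S(y)\Sigma)$ and $g(y,\cdot)=\cN(My,S(y)\Sigma)$. Put $\Psi_0(y)=S(y)^{-1/2}+\|y/S(y)-u\|$. By (L2), $\psi_n(r)+\|\Sigma_n(r)-\Sigma_n\|\le K/r$. By (L1), $M_n\to M$ and $(M_n-\vr I)u=O(\vr^{-n/2})$. As $\vr$ is a simple eigenvalue, this gives $u_n-u=O(\vr^{-n/2})$. Proposition \ref{P_normal} and Lemma \ref{L_Hel}(iv) now yield, uniformly in $y\in\RR_+^d$,
\begin{equation}\label{Heln}
\he^2\big(p_{\theta_n}(y,\cdot),g_n(y,\cdot)\big)\le K\Psi_0(y)+o(1/n),\qquad
\he^2\big(p_\theta(y,\cdot),g(y,\cdot)\big)\le K\Psi_0(y).
\end{equation}
With $h_n=(M_n-M)D_n$, put
\[
\Lambda_{n,m}=\sum_{k=m+1}^n\log\frac{\dd g_n(X_{k-1},\cdot)}{\dd g(X_{k-1},\cdot)}(X_k)
=\sum_{k=m+1}^n\Big(\hve_k^\top\Sigma^{-1}h_ny_{n,k}-\tfrac12y_{n,k}^\top h_n^\top\Sigma^{-1}h_ny_{n,k}\Big).
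\]
Write $\PP=\PP_{\theta,x}$. By Theorem \ref{T_limit}, $\Lambda_{n,0}$ is bounded in $\PP$-probability and equals the right-hand side of \eqref{LAQ}. For fixed $m$ we have $\Lambda_{n,m}-\Lambda_{n,0}\to0$.

Fix $\epsilon>0$, and choose $m$ with $\PP(\sum_{k\ge m}\Psi_0(X_k)>\epsilon)<\epsilon$. Call the transition from $X_k$ \emph{early} if $k<m$, \emph{good} if $k\ge m$ and $\sum_{j=m}^k\Psi_0(X_j)\le\epsilon$, and \emph{bad} otherwise. We define three laws of $(X_0,\ldots,X_n)$ with $X_0=x$:
\begin{itemize}
\item $\PP_n$ uses $p_{\theta_n}$ for the early and the good transitions;
\item $\QQ_n$ uses $p_\theta$ for the early and $g_n$ for the good transitions;
\item $\QQ$ uses $p_\theta$ for the early and $g$ for the good transitions.
\end{itemize}
All three use $p_\theta$ for the bad transitions. The kernels are extended arbitrarily outside $\RR_+^d$. By \eqref{Heln}, Lemma \ref{L_Hel}(ii) and (L3), on $\cF_n$ we have
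\[
\tv(\PP,\QQ)\le K\sqrt\epsilon,\qquad\tv(\PP_n,\QQ_n)\le K\sqrt\epsilon+o(1).
\]
Let $F_n$ be the event that no transition is bad, so that $\PP(F_n)>1-\epsilon$. On $F_n$ we have $\dd\PP_n/\dd\PP=L_n$ and $\dd\QQ_n=\ee^{\Lambda_{n,m}}\dd\QQ$. Hence, on $F_n$,
\[
\dd\PP_n-\ee^{\Lambda_{n,m}}\dd\PP=(\dd\PP_n-\dd\QQ_n)+\ee^{\Lambda_{n,m}}(\dd\QQ-\dd\PP).
\]
For every $t>0$ it follows that
\[
\EE\Big(|L_n-\ee^{\Lambda_{n,m}}|\,;\ F_n\cap\{\ee^{\Lambda_{n,m}}\le t\}\Big)\le K(1+t)\sqrt\epsilon+o(1).
\]
Let $n\to\infty$, then $\epsilon\to0$, and then $t\to\infty$. We get $L_n-\ee^{\Lambda_{n,0}}\to0$ in probability. Since $\Lambda_{n,0}$ is bounded in probability, \eqref{LAQ} follows.

If there is no critical eigenvalue, then $\Delta=\Sigma^{1/2}\Xi J^{1/2}$ with $\Xi$ independent of $J$. So \eqref{LAQ} is local asymptotic mixed normality with information $J\otimes\Sigma^{-1}$, and \eqref{minimax} is the minimax theorem of Appendix \ref{A_stable}. By Le Cam's third lemma, $(\Delta_n,J_n)$ converges in law under $\PP_{\theta_{n,h},x}$ to $(\Delta+hJ,J)$. By \eqref{normal}, $(\hM_n-M_{n,h})D_n$ then converges in law to $\Delta J^{-1}$ for every $h$. This gives equality.
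\proofend

\section{Proof of Theorem \ref{T_dich}}

Put $\cH(y)=\he^2(p_\theta(y,\cdot),p_{\theta'}(y,\cdot))$. By Lemma \ref{L_Hel}, it suffices to study $\sum_k\cH(X_k)$ under $\PP_{\theta,x}$.

{\sl Step 1 (the case $M\ne M'$):}
Choose a real row vector $\ell$ with $f=\ell(M-M')\ne0$. The conditional law of $f\ve_k$ given $\cF_{k-1}$ tends almost surely to a nondegenerate normal law, by Step 1 of Section \ref{S_limit}. Now $fX_k/\sqrt{S_{k-1}}$ is $f\ve_k$ plus an $\cF_{k-1}$-measurable term. Hence $\liminf_k\PP(|fX_k|\ge\sqrt{S_{k-1}}\mid\cF_{k-1})>0$. By the conditional Borel--Cantelli lemma and $S_k/S_{k-1}\to\vr$, almost surely $|fX_k|\ge\sqrt{S_k/(2\vr)}$ for infinitely many $k$.

At these times the means of $\ell X_{k+1}$ under the two kernels differ by at least $\sqrt{S_k/(2\vr)}-K$, and both variances are at most $KS_k$. By Lemma \ref{L_Hel}(v), $\cH(X_k)$ does not tend to zero. Lemma \ref{L_Hel}(i) gives singularity.

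{\sl Step 2 (the case $M=M'$):}
Now $\vr=\vr'$ and $u=u'$. So \eqref{sum} holds under $\PP_\theta$ also for $\Psi'$. Put $\sigma(r)=\|\Sigma(r)-\Sigma'(r)\|$. Proposition \ref{P_normal}, Lemma \ref{L_Hel}(iv) and the triangle inequality for $\he$ show that, for large $r=\sqrt{S(y)}$,
\[
\cH(y)\le K\big(\sigma(r)^2+\Psi(y)+\Psi'(y)\big),\qquad
\sigma(r)^2\le K\big(\cH(y)+\Psi(y)+\Psi'(y)\big).
\]
Let $r_k=\sqrt{\lambda\vr^k}$. Suppose that $S_k/r_k^2\in[1/t,t]$ for all $k$. Then \eqref{psi} gives
\[
\big|\sigma(r)-\sigma(\sqrt{S_k})\big|\le K_t\big(\psi(r_k)+\psi'(r_k)\big),\qquad r_k\le r\le r_{k+1}.
\]
With $\lambda=1$ the assumption holds almost surely for some random $t$. Therefore $\sum_k\cH(X_k)$ is almost surely finite or almost surely infinite, according as $\int_1^\infty\sigma(r)^2\dd r/r$ is finite or infinite. The same holds under $\PP_{\theta',x}$. By Lemma \ref{L_Hel}(i) and (iii), this proves (i) and the last claim of (ii).

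Under $\PP_{\theta,\lambda u}$ the assumption holds with $t=2$ with probability tending to one, by Lemma \ref{L_growth}(b). Thus
\[
\sum_{k\ge0}\cH(X_k)\le K\int_{\sqrt\lambda}^\infty\sigma(r)^2\,\frac{\dd r}r+o_\PP(1)\qquad\text{as $\lambda\to\infty$.}
\]
Lemma \ref{L_Hel}(ii) completes the proof.
\proofend

\section{Proof of Theorem \ref{T_imp}}\label{S_imp}

We index laws by $B\in\{B_0\}\cup\{B_w\}$. All these parameters are smooth, with $\vr=\ee^s$, $u=\one/d$ and
\begin{equation}\label{SigB}
\Sigma(r)=\Sigma=\frac{2\vr}d\int_0^1\ee^{2t(B-sI/2)}\,\dd t .
\end{equation}

{\sl Step 1 (a Gaussian chain):}
Let $\GG_{B,\lambda}$ be the law of the chain
\[
X_0=\lambda u,\qquad X_k=MX_{k-1}+\sqrt{S_{k-1}}\,\gamma_k,
\]
where the $\gamma_k$ are independent with law $\cN(0,\Sigma)$. By Proposition \ref{P_normal}, \eqref{sum} and Lemma \ref{L_Hel}(ii), $\tv(\PP_{B,\lambda u},\GG_{B,\lambda})\to0$ as $\lambda\to\infty$.

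{\sl Step 2 (linearization):}
The vector $\one$ is an eigenvector of the symmetric matrices $M$ and $\Sigma$, with eigenvalues that do not depend on $B$. So under $\GG_{B,\lambda}$ the totals $t_k=\one^\top X_k$ form a Markov chain whose law does not depend on $B$. This chain is independent of the vectors $\gamma_k^\perp=(I-P)\gamma_k$. The component $X_k^\perp=(I-P)X_k$ satisfies
\[
X_0^\perp=0,\qquad X_k^\perp=MX_{k-1}^\perp+\sqrt{S_{k-1}}\,\gamma_k^\perp .
\]
Let $W=\lim_k\vr^{-k}S_k$ if this limit exists in $(0,\infty)$, and $W=1$ otherwise. This is a function of the totals. Define $\GG'_{B,\lambda}$ by keeping the totals and replacing $S_{k-1}$ by $W\vr^{k-1}$ in the recursion for $X^\perp$.

Given the totals, the squared Hellinger distances between corresponding transitions have sum at most $K\sum_k(S_k/(W\vr^k)-1)^2$. This tends to zero in probability, by Lemma \ref{L_growth}(b) and Step 1. Applying Lemma \ref{L_Hel}(ii) conditionally on the totals, we get
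\begin{equation}\label{PG}
\tv(\PP_{B,\lambda u},\GG'_{B,\lambda})\to0\qquad\text{as $\lambda\to\infty$.}
\end{equation}

{\sl Step 3 (the mixture):}
Under $\GG'_{B,\lambda}$, the process $Z_k=X_k^\perp/\sqrt{W\vr^k}$ is independent of the totals. It satisfies $Z_0=0$ and $Z_k=\ee^{B-sI/2}Z_{k-1}+\vr^{-1/2}\gamma_k^\perp$. Take an orthonormal eigenbasis of $B$ in the orthogonal complement of $\one$. By \eqref{SigB}, the coordinates of $Z$ are independent centred Gaussian sequences. For the eigenvalue $s/2\pm b$, the covariance at times $j\le k$ is
\[
\frac2d\int_0^j\ee^{\pm b(j+k-2t)}\,\dd t=\frac2{db}\,\ee^{\pm bk}\sinh(bj).
\]
The two covariances differ by $\frac4{db}\sinh(bj)\sinh(bk)$. Let $O$ be the process in the complement of $\one$ whose independent coordinates all have the covariance with the minus sign. Its law does not depend on the basis. Then $Z$ has the law of
\[
\Big(O_k+\frac2{\sqrt{db}}\sinh(bk)\,\eta\Big)_{k\ge0},
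\]
where $\eta$ is independent of $O$. It has law $\cN(0,I-P)$ for $B=B_0$ and $\cN(0,ww^\top)$ for $B=B_w$.

Now let $w$ be uniformly distributed on the unit sphere of the complement of $\one$. Then $\eta$ is rotation invariant in both cases. Its length has the law $\chi_{d-1}$ in the first case and $\chi_1$ in the second. Hence, for all $\lambda$,
\begin{equation}\label{mix}
\tv\Big(\GG'_{B_0,\lambda},\int\GG'_{B_w,\lambda}\,\dd w\Big)\le\tv(\chi_{d-1},\chi_1)<1 .
\end{equation}

{\sl Step 4 (conclusion):}
Let $\widetilde\PP_{B,\lambda}$ be the law under which $X_0=x$, $X_1$ is uniform on $\lambda u+[0,1)^d$, and the later transitions follow $p_B$. The diffusion is elliptic in the open orthant, so $p_B(x,\cdot)$ dominates a measure with a density that is positive there. Thus $\widetilde\PP_{B,\lambda}$ is absolutely continuous with respect to $\PP_{B,x}$.

Let $\widetilde\GG_{B,\lambda}$ be the law under which $X_0,X_1$ are as above, and $(X_2,X_3,\ldots)$ is an independent copy of $(X_1,X_2,\ldots)$ under $\GG'_{B,\lambda}$. Proposition \ref{P_normal} shows that $\tv(p_B(\lambda u+z,\cdot),p_B(\lambda u,\cdot))\to0$, uniformly in $z\in[0,1)^d$. By \eqref{PG}, $\tv(\widetilde\PP_{B,\lambda},\widetilde\GG_{B,\lambda})\to0$ for each $B$. The bound \eqref{mix} holds for the laws $\widetilde\GG_{B,\lambda}$ too.

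Suppose that $T_n\to\tr B$ in $\PP_{B,x}$-probability for all $B$ in our family. Put $F_n=\{|T_n-\tr B_0|<b\}$, and note that $\tr B_0-\tr B_w=2b(d-2)\ge2b$. By absolute continuity, $\widetilde\PP_{B_0,\lambda}(F_n)\to1$ and $\widetilde\PP_{B_w,\lambda}(F_n)\to0$ as $n\to\infty$. Therefore, as $\lambda\to\infty$,
\[
\liminf_n\widetilde\GG_{B_0,\lambda}(F_n)\to1,\qquad\limsup_n\widetilde\GG_{B_w,\lambda}(F_n)\to0\quad\text{for each $w$.}
\]
By Fatou's lemma and dominated convergence, $\tv(\widetilde\GG_{B_0,\lambda},\int\widetilde\GG_{B_w,\lambda}\,\dd w)\to1$. This contradicts \eqref{mix}.

Since $\det M=\ee^{\tr B}$, the matrix $M$ has no consistent estimator for $d\ge3$. For $d\le2$, Theorem \ref{T_limit} provides one.
\proofend

\section{Proof of Theorem \ref{T_GW}}\label{S_GW}

Sections \ref{S_growth} and \ref{S_limit} use only the branching property and the first two moments, and they invert $A$ only on $E_0\oplus E_+$. So they apply without change.

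For the remaining results, add to the $X_k$, $k\geq1$, independent vectors with the uniform law $\mathsf U$ on $[0,1)^d$. The new chain has kernel $p_\theta(\lfloor y\rfloor,\cdot)*\mathsf U$, and its integer part is the old chain. Likelihood ratios and the distances $\tv$ and $\he$ are unchanged. Lemma \ref{L_growth} remains valid. The vectors $Y_k$ and $\hve_k$ change by $O(\kappa^k)$, so $\Delta_n$ and $J_n$ change by $o_\PP(1)$.

The proof of Lemma \ref{L_shift} applies when $y$ is a difference of two points of the support of $Q$. Finitely many such differences generate $\ZZ^d$, so the bound holds for all $y\in\ZZ^d$. If $\eta$ has law $\mathsf U$ and $y\in\RR^d$, then $\eta+y$ is the sum of a vector with law $\mathsf U$ and an integer vector of length at most $\|y\|+\sqrt d$. Conditioning on the first of these proves Lemma \ref{L_shift} with $Q^{*m}*\mathsf U$ in place of $Q^{*m}$. The constant is uniform when the offspring laws converge in total variation.

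In the proof of Proposition \ref{P_normal}, replace $\varphi$ by $\varphi*\mathsf U$, and let $\eta$ have density $(\varphi*\mathsf U)^{*3}$. Removing the three uniform terms at the end costs $O(1/r)$. The expansion \eqref{Ito} is now the expectation of \eqref{Taylor} at $y=0$. The proofs of Theorems \ref{T_LAQ} and \ref{T_dich} then go through unchanged.

For the last claim, take $B$ from Theorem \ref{T_imp}, and consider the following Markov branching process. A particle of type $i$ gives birth to one of type $j\neq i$ at rate $B_{ji}$, splits into two at rate $b_i^+$, and dies at rate $b_i^-$. Here
\[
b_i^+-b_i^-=B_{ii},\qquad b_i^++b_i^-=2c_0-\sum_{j\ne i}B_{ij},
\]
and the constant $c_0$ is so large that all rates are positive. Observe this process at integer times, and add independent Poisson immigration of each type at these times. The mean matrix is $\ee^B$. The infinitesimal covariance at $u$ is $(2c_0/d)I$, so $\Sigma$ is $c_0$ times the matrix \eqref{SigB}. Third moments are finite, so $\Sigma(r)=\Sigma+O(1/r)$. From a nonzero state every state can be reached in one step. Hence Section \ref{S_imp} applies to the smoothed chain, with all covariances multiplied by $c_0$.
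\proofend

\appendix

\bigskip
\noindent{\bf\Large Appendices}

\section{Stable convergence and local asymptotic mixed normality}\label{A_stable}

Random vectors $\xi_n$ converge to $\xi$ $\cG$-stably if $\EE(\eta f(\xi_n))\to\EE(\eta f(\xi))$ for all bounded $\cG$-measurable $\eta$ and all bounded continuous $f$. If $\cG$ is generated by a filtration, it suffices to check this for $\eta$ measurable with respect to one of its members. Stable convergence is preserved under adding terms that tend to zero in probability, under adjoining $\cG$-measurable variables, and under almost surely continuous maps \cite[Theorem 3.18]{HL}.

We use the following minimax theorem, see \cite{Jeg} and \cite[Chapter 6]{LY}. Suppose that laws $P_{n,h}$, $h\in\RR^p$, satisfy
\[
\log\frac{\dd P_{n,h}}{\dd P_n}=h^\top\delta_n-\tfrac12h^\top I_nh+o_{P_n}(1)\qquad\text{for each $h$.}
\]
Suppose also that $(\delta_n,I_n)$ converges in law under $P_n$ to $(I_\infty^{1/2}\xi,I_\infty)$, where $I_\infty$ is almost surely positive definite and $\xi$ is standard normal and independent of $I_\infty$. Then all statistics $T_n$ and all loss functions $\cL$ as in Theorem \ref{T_LAQ} satisfy
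\[
\sup_{F\ \mathrm{finite}}\liminf_n\max_{h\in F}\EE_{n,h}\cL(T_n-h)\ge\EE\,\cL(I_\infty^{-1/2}\xi).
\]

\section{Hellinger distances}

Parts (i)--(iii) below belong to the theory of Kabanov, Liptser and Shiryaev, see \cite[Chapter VII, Section 6]{Shi}.

\begin{Lem}\label{L_Hel}
Let $\PP,\PP'$ be the laws of two sequences with the same initial value, built from transition kernels that may depend on the past. Let $\cH_k$ be the squared Hellinger distance between the two kernels for $X_{k+1}$.
\begin{enumerate}
\item[\rm(i)] If $\sum_k\cH_k=\infty$ $\PP$-almost surely, then $\PP$ and $\PP'$ are singular.
\item[\rm(ii)] For $\epsilon\in(0,1)$ we have $\tv(\PP,\PP')\le3\sqrt\epsilon+\PP(\sum_k\cH_k>\epsilon)$.
\item[\rm(iii)] If the corresponding kernels are equivalent and $\sum_k\cH_k<\infty$ almost surely under both laws, then $\PP$ and $\PP'$ are equivalent.
\end{enumerate}
Moreover, the following elementary bounds hold.
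\begin{enumerate}
\item[\rm(iv)] For $V,V'$ in a compact set of positive definite matrices, $\he(\cN(m,tV),\cN(m,tV'))$ lies between $\|V-V'\|/K$ and $K\|V-V'\|$, for all $m$ and all $t>0$.
\item[\rm(v)] Two laws on $\RR$ with means $m,m'$, variances $\sigma^2,\sigma'^2$ and Hellinger distance $\he$ satisfy
$(m-m')^2\le4\he^2\,(\sigma^2+\sigma'^2+(m-m')^2)$.
\end{enumerate}
\end{Lem}

\noindent{\bf Proof.}
Let $L_n$ be the density of the absolutely continuous part of $\PP'$ with respect to $\PP$ on $\cF_n$. Then $\EE(\sqrt{L_{n+1}}\mid\cF_n)=\sqrt{L_n}(1-\cH_n)$. So $\sqrt{L_n}\exp(\sum_{k<n}\cH_k)$ is a nonnegative $\PP$-supermartingale. In case (i) this forces $L_n\to0$, which means singularity.

For (ii), let $\PP''$ use the kernels of $\PP'$ as long as $\sum_{j\le k}\cH_j\le\epsilon$, and those of $\PP$ afterwards. For the pair $\PP,\PP''$, the process $\sqrt{L''_n}/\prod_{k<n}(1-\cH''_k)$ is a $\PP$-martingale, and its denominator is at least $1-\epsilon$. Hence $\he^2(\PP,\PP'')\le\epsilon$, and so $\tv(\PP,\PP'')\le\sqrt{2\epsilon}$. The laws $\PP'$ and $\PP''$ agree on $\{\sum_k\cH_k\le\epsilon\}$. Thus $\tv(\PP',\PP'')\le\PP(\sum_k\cH_k>\epsilon)+\sqrt{2\epsilon}$, which gives (ii).

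Part (iii) is the absolute continuity criterion of the cited section, applied in both directions. Part (iv) follows from $1-\he^2=(\det V\det V')^{1/4}/\det(\frac12(V+V'))^{1/2}$. For (v), let $p,p'$ be densities with respect to a common measure, and apply the Cauchy--Schwarz inequality to $m-m'=\int(y-m)(\sqrt p+\sqrt{p'})(\sqrt p-\sqrt{p'})$.
\proofend

\end{document}
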